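\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CAA}{\overline{\mathcal{A}}}
\newcommand{\CEE}{\overline{\mathcal{E}}}
\newcommand{\CLL}{\overline{\mathcal{L}}}
\newcommand{\CMM}{\overline{\mathcal{M}}}
\newcommand{\CPP}{\overline{\mathcal{P}}}
\newcommand{\CQQ}{\overline{\mathcal{Q}}}
\newcommand{\OL}{\overline{L}}
\newcommand{\OM}{\overline{M}}
\newcommand{\OK}{\overline{K}}
\newcommand{\TL}{\widetilde{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
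\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Equidistribution on Quasi-projective Varieties\\ from the Hilbert--Samuel Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The equidistribution of points of small height was discovered by Szpiro--Ullmo--Zhang \cite{SUZ}. Their method is to perturb the metric of a line bundle by a test function, to produce small sections of the perturbed bundle with the arithmetic Hilbert--Samuel formula, and to evaluate these sections at the given points. The formula needs a semipositive metric, so the original metric has to be strictly positive. Chambert-Loir \cite{CL} carried the method to non-archimedean places. Yuan \cite{Yua} removed the strict positivity by proving an arithmetic form of Siu's inequality, and Faber \cite{Fab} and Gubler \cite{Gub3} treated function fields. Yuan--Zhang \cite{YZ} then extended the theorem to nef adelic line bundles on quasi-projective varieties.

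This paper gives a short proof of the theorem of Yuan--Zhang in its full generality. We show that the Hilbert--Samuel formula is enough. The arithmetic Siu inequality, the arithmetic Fujita approximation, and the volume theory of adelic line bundles are not used.

\subsection{Equidistribution}

The terms in the following statement are recalled in \S\ref{sec notation} and \S\ref{sec adelic}.

\begin{thm}[Yuan--Zhang {\cite[Thm.~5.4.3]{YZ}}] \label{main}
Let $K$ be a number field or a function field in one variable over an arbitrary field, let $v$ be a place of $K$, and let $X$ be a quasi-projective $K$-variety of dimension $n$. For a nef adelic line bundle $\OL$ on $X$ with $\TL^n>0$, put
$$
h_{\OL}(X)=\frac{\OL^{n+1}}{(n+1)\TL^n},\qquad
\mu_{\OL,v}=\frac{c_1(\OL)_v^n}{\TL^n}.
$$
If $\{x_m\}_m$ is a generic sequence in $X(\OK)$ with $h_{\OL}(x_m)\to h_{\OL}(X)$, then
$$
\lim_{m\to\infty}\int\varphi\,d\mu_{x_m,v}=\int\varphi\,d\mu_{\OL,v},
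\qquad \forall\,\varphi\in C_c(X_v^\an).
$$
\end{thm}

\subsection{The comparison theorem}

Let $\CLL$ be a nef hermitian line bundle on a projective model of $X$, ample on the generic fiber, and let $f\geq0$ be a test function at $v$. The method of \cite{SUZ} needs an upper bound for the drop in the Euler characteristic,
$$
\delta_N(\CLL)=\chi(N\CLL)-\chi(N\CLL-N\CO(f)).
$$
The Hilbert--Samuel formula does not compute it, because $\CLL-\CO(f)$ need not be semipositive. However, if $\CAA$ is so positive that $\CAA$ and $\CAA-\CO(f)$ are both nef, then the formula does compute $\delta_N(\CLL+\CAA)$. Our main observation (Theorem \ref{comparison}) is that for a suitable $\CAA$,
\begin{equation} \label{eq intro}
\delta_N(\CLL)\leq\delta_N(\CLL+\CAA)+O(N^n\log N).
\end{equation}
If we replace $(f,\CAA)$ by $(tf,t\CAA)$ with $t$ small, the drop has order $t$, while the cost of adding $t\CAA$ has order $t^2$. This is the accuracy that equidistribution requires.

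The proof of \eqref{eq intro} is multiplication by a single section of $N\CAA$. It uses no positivity of $\CLL$, and no smoothness of its metric or of the variety. The resulting error term is a polynomial in geometric intersection numbers, so it passes directly to the limit that defines an adelic line bundle.

\subsection{Relation to earlier work}

The proof in \cite{YZ} defines volumes of adelic line bundles, shows by Fujita approximation that they are limits of volumes on models, and transfers Yuan's inequality through this limit. K\"uhne \cite{Kuh}, for abelian schemes, and Gauthier \cite{Gau}, for ``good heights'' on smooth varieties over number fields, work directly on the models instead. Biswas \cite{Bis} and Balla\"y--Sombra \cite{BS} obtain more general theorems from the differentiability of the adelic volume and of the essential minimum. For larger base fields, see \cite{BC, GSYY}.

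The closest of these to our argument is Gauthier's. Section \ref{sec equi} follows his and K\"uhne's plan: prove an estimate that is uniform in the model, and control the heights of the sequence by geometric bigness. An error term of the shape $(L+tA)^n/L^n-1$ also occurs in \cite[\S1]{Gau}. The difference is the source of the estimate. In \cite{Gau}, as in \cite{YZ, BS}, it comes from Yuan's inequality \cite[Thm.~2.2]{Yua}. That inequality is proved by extending the proof of the Hilbert--Samuel formula in \cite{AB} to a two-parameter family of line bundles, using resolution of singularities, $L^2$-norms, and the Tian--Bouche asymptotics of the distortion function. The local counterparts in \cite{BB, BGM} rest on pluripotential theory and on Yuan's filtration argument respectively. Here this whole step is replaced by the elementary argument of \S\ref{sec comparison}, which therefore also shortens the proof in the projective case.

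The devices in \S\ref{sec comparison} are classical. Multiplying by a section that is not a zero-divisor on a given divisor is a step in the usual proof of Siu's inequality (cf.~\cite[Thm.~2.2.15]{Laz}). At archimedean places we use Lagrange interpolation at Fekete points (cf.~\cite{BBW}) and the packing argument of Ruzsa's covering lemma \cite{Ruz}; a related comparison of unit balls in a space and a subspace is used in \cite[\S5]{Fin}. We do not know of an earlier use of \eqref{eq intro} to prove equidistribution.

Beyond the basic formalism of heights and intersection numbers, we quote three results: the Hilbert--Samuel formula, Minkowski's first theorem, and the density of model functions. The first is a deep theorem, but all three are already used in \cite{SUZ, CL}. From \cite{YZ} we take only the definitions of the terms in Theorem \ref{main}.

\subsection{Notation and terminology} \label{sec notation}

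We fix $K$, $v$ and $X$, and assume $n\geq1$, as the case $n=0$ is a tautology.
\begin{enumerate}
\item In the \emph{arithmetic case}, $K$ is a number field and $S=\Spec O_K$. In the \emph{geometric case}, $K$ is the function field of a regular projective curve $S$ over a field $k$.

\item Varieties are integral, but may be singular and need not be geometrically integral. Tensor products of line bundles are written as sums.

\item A \emph{model} is an integral, projective and flat $S$-scheme $\pi:\CX\to S$ with an open immersion $X\to\CX_K$. Any two models are dominated by a third, and we suppress pull-backs to dominating models. We write $X_v^\an\subset\CX_v^\an$ for the Berkovich spaces of $X_{K_v}\subset\CX_{K_v}$. For archimedean $v$ these are the spaces of complex points, modulo conjugation if $v$ is real.

\item A \emph{hermitian line bundle} on $\CX$ is a line bundle, equipped in the arithmetic case with a continuous conjugation-invariant metric on $\CX(\CC)$. It is \emph{nef} if its curvature current is positive and its degree on every integral closed subscheme of dimension one is non-negative. A projective embedding gives a nef hermitian line bundle with ample generic fiber on every model.

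\item For $x\in X(\OK)$, we denote by $\mu_{x,v}$ the uniform probability measure on the Galois orbit of $x$, pushed forward to $X_v^\an$.

\item A sequence in $X(\OK)$ is \emph{generic} if each dense open subset of $X$ contains all but finitely many of its terms. An inequality between functions on $X(\OK)$ holds \emph{generically} if it holds on some dense open subset.
\end{enumerate}

\section{Preliminaries on models}

This section states the standard results that we use and chooses the test functions.

\subsection{Heights and measures}

A hermitian $\QQ$-line bundle $\CMM$ on a model has a height function $h_{\CMM}(x)=\widehat{\deg}(\CMM|_{\bar x})/[K(x):K]$, where $\bar x$ is the Zariski closure of $x$. We need two basic properties of Weil heights.
\begin{enumerate}
\item[(H1)] If a positive multiple of $\CM_K$ has a nonzero section, then $h_{\CMM}$ is generically bounded below.
\item[(H2)] If $\CAA$ is nef on some model $\CX$ and ample on $\CX_K$, then for every $\CMM$ on every model there is a constant $C$ such that $|h_{\CMM}|\leq C(h_{\CAA}+1)$ generically.
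\end{enumerate}
The second follows from the first, applied to $C\CAA\pm\CMM$ with $C$ large.

Nef hermitian $\QQ$-line bundles $\CLL_1,\dots,\CLL_n$ on $\CX$ define a positive measure $c_1(\CLL_1)_v\cdots c_1(\CLL_n)_v$ on $\CX_v^\an$ of total mass $\CL_{1,K}\cdots\CL_{n,K}$. It is symmetric, and additive in each argument. This is the Monge--Amp\`ere measure if $v$ is archimedean, and the measure of \cite{CL, Gub2} otherwise.

We define \emph{model functions} $f$ on $\CX_v^\an$ and their hermitian line bundles $\CO(f)$ as follows.
\begin{enumerate}
\item If $v$ is non-archimedean, $f$ is given by a Cartier divisor $D$ on $\CX$ supported above $v$. Namely, $f(y)=-\log|g(y)|_v$, where $g$ is an equation of $D$ at the reduction of $y$. Here $-\log|\cdot|_v$ takes a uniformizer to $\log\#\kappa(v)$ in the arithmetic case and to $[\kappa(v):k]$ in the geometric case, where $\kappa(v)$ is the residue field. We set $\CO(f)=\CO(D)$, with $\|1\|=1$ at the archimedean places.
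\item If $v$ is archimedean, $f$ is the restriction of a smooth function on an ambient projective space. We let $\CO(f)$ be the trivial bundle with $\|1\|_v=e^{-f/[K_v:\RR]}$, and with $\|1\|=1$ at the other places.
\end{enumerate}
By the definitions of the height and of the measure,
\begin{equation} \label{eq local}
h_{\CO(f)}(x)=\int f\,d\mu_{x,v},\qquad
\CO(f)\cdot\CLL_1\cdots\CLL_n=\int f\,c_1(\CLL_1)_v\cdots c_1(\CLL_n)_v.
\end{equation}

\subsection{Euler characteristics}

Let $\CMM$ be a hermitian line bundle on a model $\CX$. In the arithmetic case, $H^0(\CX,\CM)$ is a lattice in $\bigoplus_{w\mid\infty}H^0(\CX_{K_w},\CM)$. Let $B$ be the product of the closed unit balls of the supremum norms on the summands, and set
$$
\chi(\CMM)=\log\frac{\vol(B)}{\mathrm{covol}\,H^0(\CX,\CM)}.
$$
In the geometric case, set $\chi(\CMM)=\dim_kH^0(S,\pi_*\CM)-\dim_kH^1(S,\pi_*\CM)$.

\begin{thm}[Hilbert--Samuel formula] \label{HS}
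If $\CMM$ is nef and $\CM_K$ is ample, then
$$
\chi(N\CMM)=\frac{\CMM^{n+1}}{(n+1)!}N^{n+1}+o(N^{n+1}),\qquad N\to\infty.
$$
\end{thm}

The arithmetic case goes back to Gillet--Soul\'e \cite{GS} and Bismut--Vasserot \cite{BV}. For smooth metrics it is contained in \cite[Thm.~1.4]{Zha}. A continuous semipositive metric on an ample line bundle is a uniform limit of smooth semipositive ones \cite{CGZ}, and the formula passes to uniform limits. The geometric case is the asymptotic Riemann--Roch theorem for nef line bundles (\cite[VI.2.15]{Kol}, \cite[1.4.40--41]{Laz}), since $h^1(S,\pi_*(N\CM))\leq h^1(\CX,N\CM)=O(N^n)$.

\begin{lem}[Minkowski] \label{minkowski}
There is a constant $C_K$, depending only on the base, with the following property. If $r=\dim_KH^0(\CX_K,\CM_K)>0$, then $h_{\CMM}\geq\chi(\CMM)/r-C_K$ generically.
\end{lem}

\begin{proof}
In the arithmetic case, Minkowski's first theorem gives a nonzero section of $\CM$ of supremum norm at most $2\exp(-\chi(\CMM)/(r[K:\QQ]))$. Outside its zero locus the inequality holds with $C_K=[K:\QQ]\log2$.

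In the geometric case, fix a closed point $w\in S$, and let $j$ be the largest integer with $jr\deg w<\chi(\CMM)$. Then $(\pi_*\CM)(-jw)$ has positive Euler characteristic, and hence a nonzero section. Outside its zero locus in $X$, we have $h_{\CMM}\geq j\deg w\geq\chi(\CMM)/r-\deg w$.
\end{proof}

\subsection{Test functions}

\begin{defn}
A \emph{test pair} $(f,\CAA)$ on a model $\CX$ consists of a model function $f\geq0$ and a hermitian line bundle $\CAA$ such that:
\begin{enumerate}
\item $\CA$ is ample, and both $\CAA$ and $\CAA-\CO(f)$ are nef;
\item if $v$ is non-archimedean, the divisor $D$ of $f$ is effective;
\item if $v$ is archimedean, there are $z_0,\dots,z_e\in H^0(\CX_{K_v},\CA)$ with $\sum_j\|z_j\|_v^2=1$ everywhere.
\end{enumerate}
\end{defn}

Expanding the $N$-th power of the identity in (3), we see that $N\CAA$ satisfies (3) with $\binom{N+e}{e}$ sections, which are real multiples of the monomials in the $z_j$. In particular, positive integer multiples of test pairs are test pairs.

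\begin{lem} \label{density}
Let $X_0$ be a projective variety containing $X$ as an open subset, let $\varphi$ be a continuous function on $X_{0,v}^\an$, and let $\epsilon>0$. There are a test pair $(f,\CAA)$ on a model with generic fiber $X_0$, and real numbers $\alpha>0$ and $\beta$, such that $|\varphi-(\alpha f+\beta)|<\epsilon$.
\end{lem}

\begin{proof}
Positive rational multiples of model functions, on models with generic fiber $X_0$, are uniformly dense in $C(X_{0,v}^\an)$. For archimedean $v$ this is the Stone--Weierstrass theorem, and one embedded model suffices. For non-archimedean $v$ it is Gubler's theorem (\cite[Thm.~7.12]{Gub1}, \cite[Lem.~3.5]{Yua}); models over $S$ suffice because blow-ups of ideals containing a power of a uniformizer descend from the completion.

After adding a constant to $f$, or a multiple of the fiber to $D$, we may assume that $f\geq0$ and that (2) holds. If $v$ is archimedean, let $\CAA$ be a multiple of $\CO(1)$ with the Fubini--Study metric, so large that $\CAA-\CO(f)$ has positive curvature. Otherwise choose $\CA$ with $\CA$ and $\CA(-D)$ ample, and give it a Fubini--Study metric in the arithmetic case. Finally, in the arithmetic case, multiply the metric of $\CAA$ by a constant so small that some multiples of $\CAA$ and $\CAA-\CO(f)$ are generated by sections of norm at most one. Then both are nef.
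\end{proof}

\section{The comparison theorem} \label{sec comparison}

In this section we prove the inequality \eqref{eq intro}. Fix a test pair $(f,\CAA)$ on a model $\CX$, and a model $\CY$ dominating $\CX$. For a hermitian line bundle $\CLL$ on $\CY$, put
$$
\delta_N(\CLL)=\chi(N\CLL)-\chi(N\CLL-N\CO(f))\geq0.
$$

\begin{thm}[comparison] \label{comparison}
For every hermitian line bundle $\CLL$ on $\CY$,
$$
\delta_N(\CLL)\leq\delta_N(\CLL+\CAA)+O(N^n\log N),\qquad N\to\infty.
$$
\end{thm}

\subsection{Non-archimedean case}

\begin{lem} \label{regular}
Let $Y\to Z$ be a morphism of projective schemes over a noetherian ring, let $A$ be an ample line bundle on $Z$, and let $D$ be an effective Cartier divisor on $Y$. For every large $N$ there is $s\in H^0(Z,NA)$ such that a local section $\sigma$ of a line bundle on $Y$ vanishes on $ND$ if and only if $s\sigma$ does.
\end{lem}

\begin{proof}
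The sheaf $\CO_{ND}$ is a successive extension of invertible $\CO_D$-modules, so its associated points are among those of $D$. For each of these finitely many points, choose a closed point of $Z$ in the closure of its image. By Serre vanishing, for large $N$ some $s\in H^0(Z,NA)$ vanishes at none of the chosen points. Then $s$ is not a zero-divisor on $ND$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}: non-archimedean case]
Let $D$ be the divisor of $f$, pulled back to $\CY$. For large $N$, multiplication by the section $s$ of Lemma \ref{regular} gives an injection
$$
\frac{\pi_*(N\CL)}{\pi_*(N\CL-ND)}\longrightarrow\frac{\pi_*(N\CL+N\CA)}{\pi_*(N\CL+N\CA-ND)}
$$
of modules of finite length supported at $v$. The logarithms of their orders in the arithmetic case, and their dimensions over $k$ in the geometric case, are $\delta_N(\CLL)$ and $\delta_N(\CLL+\CAA)$.
\end{proof}

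The same injection on the generic fiber gives the weak form of the geometric Siu inequality that we need in \S\ref{sec proof}.

\begin{cor} \label{big}
Let $L$ be an ample $\QQ$-line bundle on $\CY_K$, let $A=\CA_K$, and let $t>0$ be rational. If $(L+tA)^n<2L^n$, then a positive multiple of $L-tA$ has a nonzero section.
\end{cor}

\begin{proof}
After multiplying $L$ and $t$ by the same integer, we may assume that both are integral and that $tA\simeq\CO(D)$ on $\CY_K$ with $D$ effective. Lemma \ref{regular}, applied to $tA$, gives
$$
h^0(NL)-h^0(NL-NtA)\leq h^0(NL+NtA)-h^0(NL).
$$
As $L$ and $L+tA$ are ample, $h^0(NL-NtA)\geq(2L^n-(L+tA)^n)N^n/n!+O(N^{n-1})$.
\end{proof}

\subsection{Archimedean case}

Here we need a section $s$ such that multiplication by $s$ nearly preserves supremum norms. Since a supremum norm is nearly attained on a fixed set of $O(N^n)$ points, it is enough that $s$ is not too small on this set.

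\begin{proof}[Proof of Theorem \ref{comparison}: archimedean case]
Let $Z$ be the set of complex points of $\CY_K$ for an embedding $K\to\CC$ inducing $v$. Put
$$
V=H^0(\CY_{K_v},N\CL),\qquad V'=H^0(\CY_{K_v},N\CL+N\CA).
$$
Both have dimension $O(N^n)$, and we may assume $V\neq0$. For $\sigma$ in either space and $y\in Z$, write $|\sigma(y)|_0$ for the given metric, and put $|\sigma(y)|_1=e^{Nf(y)/[K_v:\RR]}|\sigma(y)|_0$. Let $\|\cdot\|_0\leq\|\cdot\|_1$ be the supremum norms, with closed unit balls $B_1\subset B_0$ in $V$ and $B_1'\subset B_0'$ in $V'$. Then
$$
\delta_N(\CLL)=\log\frac{\vol(B_0)}{\vol(B_1)},\qquad
\delta_N(\CLL+\CAA)=\log\frac{\vol(B_0')}{\vol(B_1')}.
$$

\medskip\noindent\textbf{Choose the points.}
Let $\sigma_1,\dots,\sigma_r$ be a $K_v$-basis of $V$. Since $\CY_K\otimes_K\CC$ is reduced, the section $\Delta(y_1,\dots,y_r)=\det(\sigma_i(y_j))$ is not identically zero on the compact space $Z^r$. Fix a point $(y_1,\dots,y_r)$ where $|\Delta|_1$ is maximal. For $\sigma\in V$ and $y\in Z$, Cramer's rule gives
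$$
\sigma(y)=\sum_{j=1}^r\frac{\Delta(y_1,\dots,y_{j-1},y,y_{j+1},\dots,y_r)}{\Delta(y_1,\dots,y_r)}\,\sigma(y_j).
$$
Hence $\|\sigma\|_1\leq r\max_j|\sigma(y_j)|_1$.

\medskip\noindent\textbf{Choose the section.}
Take $u_1,\dots,u_q\in H^0(\CX_{K_v},N\CA)$ with $\sum_l\|u_l\|^2=1$, where $q=\binom{N+e}{e}$. Put
$$
s=q^{-1/2}(\theta_1u_1+\cdots+\theta_qu_q),
$$
with $\theta$ uniformly distributed in $[-1,1]^q$. Then $\|s\|\leq1$ everywhere, by the Cauchy--Schwarz inequality. For each $j$, some $l$ satisfies $\|u_l(y_j)\|\geq q^{-1/2}$. Once the other coordinates of $\theta$ are fixed, the condition $\|s(y_j)\|<1/(2rq)$ confines $\theta_l$ to an interval of length at most $1/r$. So this condition has probability at most $1/(2r)$, and we can fix $\theta$ such that $\|s(y_j)\|\geq1/(2rq)$ for all $j$. With $R=2r^2q$, it follows that
\begin{equation} \label{eq distortion}
\|s\sigma\|_0\leq\|\sigma\|_0,\qquad \|\sigma\|_1\leq R\,\|s\sigma\|_1,\qquad\forall\,\sigma\in V.
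\end{equation}

\medskip\noindent\textbf{Compare the balls.}
Let $T$ be a maximal subset of $B_0$ whose points have mutual $\|\cdot\|_1$-distances greater than $2R$. It is finite, and the balls $\tau+2RB_1$ with $\tau\in T$ cover $B_0$. By \eqref{eq distortion}, the balls $s\tau+B_1'$ are pairwise disjoint and lie in $B_0'+B_1'\subset2B_0'$. Therefore
$$
(2R)^{-\dim_\RR V}\,\frac{\vol(B_0)}{\vol(B_1)}\ \leq\ \#T\ \leq\ 2^{\dim_\RR V'}\,\frac{\vol(B_0')}{\vol(B_1')}.
$$
The theorem follows by taking logarithms, since $\log R=O(\log N)$.
\end{proof}

\section{Equidistribution} \label{sec equi}

We now deduce an explicit estimate on a single model, and then let the model vary.

\subsection{Projective case}

For a nef hermitian $\QQ$-line bundle $\CLL$ with ample generic fiber $L$, put $h_{\CLL}(X)=\CLL^{n+1}/((n+1)L^n)$, and let $\mu_{\CLL,v}$ be the probability measure $c_1(\CLL)_v^n/L^n$.

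\begin{prop} \label{projective}
Let $(f,\CAA)$ be a test pair on $\CX$, and put $A=\CA_K$. Let $\CLL$ be a nef hermitian $\QQ$-line bundle, with ample generic fiber $L$, on a model dominating $\CX$. For every generic sequence $\{x_m\}_m$ in $X(\OK)$ and every rational $t>0$,
$$
\limsup_{m\to\infty}\int f\,d\mu_{x_m,v}-\int f\,d\mu_{\CLL,v}
\leq\frac1t\Big(\limsup_{m\to\infty}h_{\CLL}(x_m)-h_{\CLL}(X)\Big)
+\Big(\frac{(L+tA)^n}{L^n}-1\Big)\max f.
$$
\end{prop}

\begin{proof}
Multiplying $\CLL$ and $t$ by the same positive integer does not change the statement, so we may assume that both are integral. Replacing $(f,\CAA)$ by $(tf,t\CAA)$, we may further assume $t=1$.

Put $\CPP=\CLL+\CAA$ and $\CQQ=\CLL+\CAA-\CO(f)$. Then $\CLL$, $\CPP$ and $\CQQ$ are nef with ample generic fibers. Theorems \ref{comparison} and \ref{HS} give
\begin{align*}
\chi(N\CLL-N\CO(f))
&\geq\chi(N\CLL)-\chi(N\CPP)+\chi(N\CQQ)-O(N^n\log N)\\
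&=\frac{\CLL^{n+1}-\CPP^{n+1}+\CQQ^{n+1}}{(n+1)!}N^{n+1}+o(N^{n+1}).
\end{align*}
Apply Lemma \ref{minkowski} to $N\CLL-N\CO(f)$, for which $r\sim L^nN^n/n!$. Let $m\to\infty$, divide by $N$, and let $N\to\infty$. By \eqref{eq local}, we obtain
\begin{equation} \label{eq variation}
\liminf_{m\to\infty}\Big(h_{\CLL}(x_m)-\int f\,d\mu_{x_m,v}\Big)\geq h_{\CLL}(X)-\frac{\CPP^{n+1}-\CQQ^{n+1}}{(n+1)L^n}.
\end{equation}
Since $\CPP-\CQQ=\CO(f)$, formula \eqref{eq local} also gives
$$
\CPP^{n+1}-\CQQ^{n+1}=\sum_{j=0}^n\int f\,c_1(\CPP)_v^j\,c_1(\CQQ)_v^{n-j}.
$$
As $\CPP-\CLL$ and $\CQQ-\CLL$ are nef, each of these $n+1$ measures is the sum of $c_1(\CLL)_v^n$ and a positive measure of mass $(L+A)^n-L^n$. Hence
$$
\frac{\CPP^{n+1}-\CQQ^{n+1}}{(n+1)L^n}\leq\int f\,d\mu_{\CLL,v}+\Big(\frac{(L+A)^n}{L^n}-1\Big)\max f.
$$
Substituting this in \eqref{eq variation} proves the proposition.
\end{proof}

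\subsection{Adelic line bundles} \label{sec adelic}

We recall the definitions behind Theorem \ref{main} from \cite[\S2.5, \S3.6, \S4.1]{YZ}. The projective models there are taken over $\ZZ$ or $k$. Each is dominated by one over $S$, namely the closure of the graph of its rational map to $S$, so we may keep to our models.

An \emph{adelic line bundle} $\OL$ on $X$ is given by a sequence of hermitian $\QQ$-line bundles $\CLL_j$ on models containing a common open subscheme $\CU$ with $\CU_K=X$. The $\CL_j$ are identified with one line bundle on $\CU$, so their differences are arithmetic $\QQ$-divisors supported outside $\CU$. One requires
$$
-\epsilon_j\CEE\leq\CLL_{j'}-\CLL_j\leq\epsilon_j\CEE,\qquad j'\geq j,
$$
where $\epsilon_j\to0$, and $\CEE$ is a fixed effective arithmetic divisor on such a model, with positive Green function and with support the complement of $\CU$. The height $h_{\OL}$ is the limit of the $h_{\CLL_j}$, and thus
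\begin{equation} \label{eq cauchy}
|h_{\OL}-h_{\CLL_j}|\leq\epsilon_jh_{\CEE}\quad\text{on }X(\OK).
\end{equation}

The bundle $\OL$ is \emph{strongly nef} if, up to isomorphism, all the $\CLL_j$ can be taken nef. It is \emph{nef} if there is a strongly nef $\OM$ such that $a\OL+\OM$ is strongly nef for every integer $a\geq1$. For strongly nef bundles, the arithmetic intersection numbers, the geometric intersection numbers (written with $\TL$), and the measures are defined as the limits of those of the $\CLL_j$, the measures being tested against $C_c(X_v^\an)$. They are extended to nef bundles by multilinearity.

The next lemma puts these definitions in the form we need.

\begin{lem} \label{approximation}
Let $\OL$ be a nef adelic line bundle on $X$, and let $\varphi\in C_c(X_v^\an)$. Let $\CAA$ be a nef hermitian line bundle on a model $\CX$, with ample generic fiber $A$. There are nef hermitian $\QQ$-line bundles $\CLL_i$ $(i\geq1)$, with ample generic fibers $L_i$, on models dominating $\CX$, such that:
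\begin{enumerate}
\item for each $i$, we have $|h_{\OL}-h_{\CLL_i}|\leq(h_{\CAA}+1)/i$ generically;
\item as $i\to\infty$,
$$
\CLL_i^{n+1}\to\OL^{n+1},\qquad
L_i^jA^{n-j}\to\TL^jA^{n-j}\quad(0\leq j\leq n),\qquad
\int\varphi\,c_1(\CLL_i)_v^n\to\int\varphi\,c_1(\OL)_v^n.
$$
\end{enumerate}
\end{lem}

\begin{proof}
For each $i$ we make three successive replacements. First replace $\OL$ by $\OL+a^{-1}\OM$, with $\OM$ as above and $a$ large. Next replace the result by a late term of a nef sequence defining it, pulled back to a model dominating $\CX$. Finally add a small positive rational multiple of a nef hermitian line bundle with ample generic fiber on that model.

Each replacement changes the finitely many numbers in (2) as little as we wish. This holds by multilinearity for the first and the third, and by definition for the second. By (H2) and \eqref{eq cauchy}, the height function of every adelic line bundle is generically $O(h_{\CAA}+1)$. So each replacement changes the height, generically, by at most an arbitrarily small multiple of $h_{\CAA}+1$.
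\end{proof}

\subsection{Quasi-projective case} \label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varphi\in C_c(X_v^\an)$ and $\epsilon>0$. We extend $\varphi$ by zero to the analytic space of every model; this is compatible with pull-back. By Lemma \ref{density}, there is a test pair $(f,\CAA)$ with $|\varphi-(\alpha f+\beta)|<\epsilon$ and $\alpha>0$. Take $\CLL_i$ as in Lemma \ref{approximation}, and put
$$
\rho_i(t)=\frac{(L_i+tA)^n}{L_i^n}-1,\qquad
\rho(t)=\frac{(\TL+tA)^n}{\TL^n}-1.
$$
Since $\TL^n>0$, we have $\rho_i(t)\to\rho(t)$ and $h_{\CLL_i}(X)\to h_{\OL}(X)$. Note that $\rho$ is a polynomial with $\rho(0)=0$.

\medskip\noindent\textbf{Bound the heights.}
Choose a rational $t_0>0$ with $\rho(t_0)<1$, and then an index $i>2/t_0$ with $\rho_i(t_0)<1$. By Corollary \ref{big} and (H1), the function $h_{\CLL_i}-t_0h_{\CAA}$ is generically bounded below. By Lemma \ref{approximation}(1), so is $h_{\OL}-(t_0/2)h_{\CAA}$. As the sequence $\{x_m\}_m$ is generic and $h_{\OL}(x_m)$ converges,
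$$
H:=\limsup_{m\to\infty}\,(h_{\CAA}(x_m)+1)<\infty.
$$
Using Lemma \ref{approximation}(1) again, we get $\limsup_mh_{\CLL_i}(x_m)\leq h_{\OL}(X)+H/i$ for every $i$.

\medskip\noindent\textbf{Take the limits.}
Apply Proposition \ref{projective} to $\CLL_i$. Since $\mu_{x_m,v}$ and $\mu_{\CLL_i,v}$ are probability measures, for every rational $t>0$ it gives
$$
\limsup_{m\to\infty}\int\varphi\,d\mu_{x_m,v}
\leq\int\varphi\,d\mu_{\CLL_i,v}+2\epsilon
+\frac{\alpha}{t}\Big(h_{\OL}(X)-h_{\CLL_i}(X)+\frac Hi\Big)+\alpha\rho_i(t)\max f.
$$
As $i\to\infty$, the right-hand side tends to $\int\varphi\,d\mu_{\OL,v}+2\epsilon+\alpha\rho(t)\max f$. Letting $t\to0$ and then $\epsilon\to0$, we obtain
$$
\limsup_{m\to\infty}\int\varphi\,d\mu_{x_m,v}\leq\int\varphi\,d\mu_{\OL,v}.
$$
The same inequality for $-\varphi$ completes the proof.
\end{proof}

\begin{rmk}[total volume]
The proof also shows that $\mu_{\OL,v}$ is a probability measure under the hypotheses of Theorem \ref{main}. The Green functions of $\CEE$ are non-negative at all places, and $h_{\CEE}(x_m)$ is bounded by (H2) and the finiteness of $H$. So the integrals against $\mu_{x_m,v}$ of the Green function at $v$ are bounded. This function has compact sublevel sets in $X_v^\an$, and hence no mass escapes to the boundary.
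\end{rmk}

\end{document}
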